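\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newcommand{\z}{\mathbb Z}
\newcommand{\q}{\mathbb Q}
\newcommand{\rr}{\mathbb R}
\newcommand{\f}{\mathbb F}
\newcommand{\hh}{\mathbb H}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{Primitively $n$-universal integral quadratic forms of minimal rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u^*(n)$ be the least rank of a positive definite integral quadratic form that primitively represents every such form of rank $n$. Oh and Yoon proved that $u^*(2)=6$ and that $201$ classes attain this rank. We prove that $u^*(n)=7$, $9$, $12$, $16$ for $n=3$, $4$, $5$, $6$, and that the minimal rank is attained by exactly two classes for $n=4$ and by exactly one class for $n=6$. We also prove that $0.281\,n^2\log n<\log u^*(n)<0.390\,n^2\log n$ for all large $n$. Without the primitivity condition the corresponding constant is known to be $1/4$.
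\end{abstract}

\maketitle

\section{Introduction}

By a quadratic form of rank $n$ we mean a polynomial $f(x)=x^tM_fx$, where $M_f$ is a positive definite symmetric $n\times n$ integer matrix. The form $f$ represents a form $g$ if $M_g=T^tM_fT$ for an integer matrix $T$. The representation is primitive if the maximal minors of $T$ are coprime. A form that represents all forms of rank $n$ is $n$-universal, and a form that represents all of them primitively is primitively $n$-universal. We write $u(n)$ and $u^*(n)$ for the least ranks of such forms.

By theorems of Lagrange, Mordell and Ko \cite{Ko}, the sum of $n+3$ squares is $n$-universal for $n\le5$, and $u(n)=n+3$ in this range. Oh \cite{Oh} found $u(n)$ for $6\le n\le10$. Park, Visser, Yatsyna and Yoon \cite{PVYY} obtained an asymptotic formula which gives
\begin{equation}\label{eq:u}
 \log u(n)=\tfrac14n^2\log n+O(n^2).
\end{equation}

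The study of primitive universality goes back to Budarina \cite{Bu}. Ju, Kim, Kim, Kim and Oh \cite{JKKKO} showed that the minimal rank $u^*(1)=4$ is attained by $107$ classes. Oh and Yoon \cite{OY1} proved that $u^*(2)=6$, with $201$ classes, and in \cite{OY2} they found the minimal rank over $\z_p$ for all $n$ and $p$. The value $u^*(3)=7$ follows quickly from \cite{OY2}, and we include it for completeness. We know of no earlier determination of $u^*(n)$ for any $n\ge4$.

We establish the values of $u^*(n)$ and the lists in Table~\ref{tab} (Theorems~\ref{thm:34}, \ref{thm:5} and \ref{thm:6}). The lattice $G$, of rank $10$ and determinant $4$, is given in Definition~\ref{def:G}. The proofs use no machine computation.

\begin{table}[ht]
\caption{Primitively $n$-universal forms of minimal rank}\label{tab}
\begin{tabular}{c|c|c|l}
\hline
$n$ & $u(n)$ & $u^*(n)$ & Forms of rank $u^*(n)$\\\hline
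$3$ & $6$ & $7$ & for example $I_7$\\
$4$ & $7$ & $9$ & exactly $I_5\perp D_4$ and $I_4\perp D_5$\\
$5$ & $8$ & $12$ & for example $I_5\perp D_6\perp\ang2$\\
$6$ & $13$ & $16$ & exactly $I_6\perp G$\\\hline
\end{tabular}
\end{table}

For general $n$, we prove in Theorems~\ref{thm:lower} and \ref{thm:upper} that
\[
 \frac9{32}\le\liminf_{n\to\infty}\frac{\log u^*(n)}{n^2\log n}
 \le\limsup_{n\to\infty}\frac{\log u^*(n)}{n^2\log n}\le\frac14+\frac\omega2=0.3892\ldots,
\]
where $\omega e^{\omega+1}=1$. In view of \eqref{eq:u}, this gives $u^*(n)\ge u(n)^{9/8-o(1)}$, so primitivity changes the leading term of the growth. We do not determine the exact constant, and we do not classify the forms of minimal rank for $n=3$ or $5$.

From now on we work with lattices. A lattice $L$ is a positive definite integral $\z$-lattice with bilinear form $B$, norm $Q(x)=B(x,x)$, determinant $dL$ and dual $L^\#$. We also regard vectors of $L^\#$ as linear forms on $L$. A sublattice $\ell$ is primitive if $\q\ell\cap L=\ell$. We write $L(a)$ for $L$ with its form multiplied by $a$, and $\hh^k$ for the orthogonal sum of $k$ copies of $\hh=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Unit vectors and roots are vectors of norm $1$ and $2$.

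For a unimodular lattice $U$ and $v\in U$, put
\[
 U_v=\{x\in U:B(x,v)\in2\z\}.
\]
The class of $v$ in $U/2U$ is called singular if $4\mid Q(v)$. Thus the singular classes are the zeros of the quadratic form $Q/2 \bmod 2$ on the classes of even norm. For a sublattice $\ell$ of $U$, define
\[
 h_\ell:U\to\Hom(\ell,\f_2),\qquad h_\ell(v)=B(v,\cdot)\bmod2,
\]
so that $\ell\subseteq U_v$ exactly when $h_\ell(v)=0$. Let $e_1,\dots,e_m$ be the orthonormal basis of $I_m$. For a set $T$ of indices, put $e_T=\sum_{i\in T}e_i$ and $x_T=B(x,e_T)$. Then $(I_m)_{e_T}\cong D_{|T|}\perp I_{m-|T|}$. As usual, $D_m^+=D_m+\z(\frac12,\dots,\frac12)$.

We use the following standard facts (see \cite{CS2,Kn,Ma,OM}).
\begin{itemize}
\item If $L_p$ primitively represents $\ell_p$ for every prime $p$, then some lattice in the genus of $L$ primitively represents $\ell$.
\item The unimodular lattices of rank $m\le13$ are $I_m$, $E_8\perp I_{m-8}$ and $D_{12}^+\perp I_{m-12}$.
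\item Each nonsingular class of $E_8/2E_8$ contains a root. If $v$ is a nonzero singular class, there are orthonormal coordinates in which $E_8=D_8^+$, $v=(2,0,\dots,0)$ and $(E_8)_v=D_8$.
\item In rank $n$, the product of the successive minima (as norms) is at most $\gamma_n^n$ times the determinant, where $\gamma_5^5=8$, $\gamma_6^6=64/3$ and $\gamma_n\le n$.
\end{itemize}
Finally, suppose that $Q=Q_1+Q_2$ on $\ell$, that $M$ primitively represents $(\ell,Q_1)$, and that $Q_2$ is the pullback of the norm under a homomorphism $\ell\to N$. Then $M\perp N$ primitively represents $\ell$.

\section{Candidates of primitively $n$-universal lattices of minimal rank}

This section contains the lower bounds in Table~\ref{tab}.

\begin{lem}\label{lem:35}
We have $u^*(3)\ge7$ and $u^*(5)\ge12$.
\end{lem}

\begin{proof}
If $L$ is primitively $n$-universal, then so is every $L_p$, and hence $\q_pL$ has Witt index at least $n$ by \cite[Section~2]{OY2}. Since we may add copies of $I_1$, it is enough to exclude ranks $6$ and $11$, respectively. In the first case $-dL$ would be a square in every $\q_p$, which is impossible. In the second case $L$ and $\hh^5\perp\ang{-dL}$ would be isometric over every $\q_p$. The latter has six negative squares, so their Hasse invariants over $\rr$ differ. This violates Hilbert reciprocity.
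\end{proof}

\begin{lem}\label{lem:unit}
Let $\ell\subseteq L$ with $\min\ell^\#\ge1$. Every unit vector of $L$ is orthogonal to $\ell$ or lies in $\q\ell$. If $\ell$ is primitive and has no unit vector, only the first alternative occurs.
\end{lem}

\begin{proof}
The projection of a unit vector $e$ to $\q\ell$ lies in $\ell^\#$. Its norm is less than $1$ unless $e\in\q\ell$.
\end{proof}

\begin{defn}\label{def:G}
Let $b_1,b_2,b_3$ be orthogonal roots and let $y\in E_7^\#\setminus E_7$. We put
\[
 G=(E_7\perp\z b_1\perp\z b_2\perp\z b_3)+\z\bigl(y+\tfrac12(b_1+b_2+b_3)\bigr).
\]
\end{defn}

We have $dG=4$, and the nonzero classes of $G^\#/G$ contain the unit vectors $\frac12(b_i+b_j)$, $i<j$. For any root $r\in E_8$,
\begin{equation}\label{eq:G}
 G\cong(E_8\perp I_2)_{r+e_1+e_2}.
\end{equation}
Indeed, the right side has determinant $4$. It contains the complement $E_7$ of $r$ in $E_8$, the roots $r$ and $e_1\pm e_2$, and the vector $x+e_1$ for any $x\in E_8$ with $B(x,r)=1$. These generate a copy of $G$.

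\begin{lem}\label{lem:cand}
Let $L$ be primitively $n$-universal.
\begin{enumerate}
\item If $n=4$ and $\rank L\le9$, then $L\cong I_5\perp D_4$ or $I_4\perp D_5$.
\item If $n=6$ and $\rank L\le16$, then $L\cong I_6\perp G$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $L=I_a\perp N$, where $N$ has no unit vector. Then $a\ge n$, and every root of $L$ lies in $I_a$ or in $N$.

(1) By Lemma~\ref{lem:unit}, $N$ contains $D_4$ primitively. A copy of $A_4$ lies in $I_a$ or in $N$. In the first case $a\ge5$, so $L\cong I_5\perp D_4$. In the second case the root system of $N$ has rank at most $5$ and contains both $A_4$ and $D_4$, so it is $D_5$. The only proper integral overlattice of $D_5$ is $I_5$. Hence $L\cong I_4\perp D_5$.

(2) Let $\ell$ be generated by six orthogonal roots $b_1,\dots,b_6$ and their half-sum. Its dual consists of the vectors $\frac12\sum c_ib_i$ with $c_i\in\z$ and $\sum c_i$ even. Thus $\min\ell=2$ and $\min\ell^\#=1$. By Lemma~\ref{lem:unit}, $N$ primitively contains $\ell$, $D_6$ and $E_6$. As $\rank N\le10$, the last two lie in one irreducible component $R$ of the root sublattice of $N$. This forces $R=E_7$ or $E_8$.

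Say $b_1,\dots,b_j$ lie in $R$ and the other $b_i$ are orthogonal to $R$. Then $j\ge3$. Projecting the half-sum shows that $y=\frac12(b_1+\dots+b_j)\in R^\#$. If $y\in R$, then $y\in\ell$ by primitivity, so $j=6$ and $Q(y)=3$. This is impossible because $R$ is even. Hence $R=E_7$ and $j/2=Q(y)\equiv3/2\pmod2$, that is, $j=3$. Therefore $N$ contains $G$ with finite index, and $a=6$. Every proper integral overlattice of $G$ has a unit vector, so $N=G$.
\end{proof}

\section{The proof of primitive $n$-universality ($3\le n\le5$)}

We first embed a given lattice into some member of a genus, and then move it to the class we want. For odd $p$, the lattice $\hh^n$ is primitively $n$-universal over $\z_p$, and it splits $I_{2n+1}$. Also $I_8\cong\hh^4$ over $\z_p$. So only $p=2$ needs attention. Over $\z_2$,
\begin{equation}\label{eq:2adic}
\begin{gathered}
 I_7\cong\hh^3\perp\ang{-1},\quad I_8\cong\hh^3\perp\ang{1,-1},\quad I_9\cong\hh^4\perp\ang1,\\
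 I_{11}\cong\hh^4\perp\ang{1,1,1},\quad I_{13}\cong\hh^5\perp\ang{-1,-1,-1}.
\end{gathered}
\end{equation}
Part (1) of the next lemma is in \cite{OY2}.

\begin{lem}\label{lem:local}
Let $\epsilon=\pm1$. An integral $\z_2$-lattice $\ell$ of rank $n$ is primitively represented by
\begin{enumerate}
\item $\hh^n\perp\ang\epsilon$;
\item $\hh^3\perp\hh(2)\perp\ang1$, if $n=4$;
\item $\hh^2\perp\hh(2)\perp\ang{1,-1}$, if $n=4$ and $\ell$ is odd;
\item $\hh^{n-1}\perp\ang{\epsilon,\epsilon,\epsilon}$, if $Q(x)\not\equiv0,4,-\epsilon\pmod8$ for some $x\in\ell$.
\end{enumerate}
\end{lem}

\begin{proof}
We must express $Q$ in the required shape by linear forms that generate $\Hom(\ell,\z_2)$. Let $t_1,\dots,t_n$ be the coordinates for a basis $x_1,\dots,x_n$. An integral form with even values can be written as $2\sum_it_iy_i$ with linear forms $y_i$. If it vanishes at $x_n$, we may take $y_n=0$.

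Let $z$ be a linear form with $z\equiv Q\pmod2$. For (1), apply the above remark to $Q-\epsilon z^2$. For (2), recall that a quadratic form in at least three variables over $\f_2$ has a nontrivial zero. We may therefore assume $Q(x_4)-z(x_4)^2=4a$ with $a\in\z_2$, and apply the remark to $Q-z^2-4t_4(at_4)$.

For (3), we may similarly assume that $Q(x_1)$ is odd, $Q(x_2)$ and $Q(x_3)$ are even, and $Q(x_4)=4a$. Apply the remark to $Q-t_1^2-4t_4(at_4)$, and use $t_1^2+2t_1y_1=(t_1+y_1)^2-y_1^2$.

For (4), take $x_n=x$ and write $\epsilon Q(x)=a^2+b^2+c^2$. One of $a,b,c$ is a unit. Apply the remark to $Q-\epsilon(z_1^2+z_2^2+z_3^2)$, where $z_1=at_n+\sum_{i<n}Q(x_i)t_i$, $z_2=bt_n$ and $z_3=ct_n$.
\end{proof}

The next lemma is of Erd\H os--Ginzburg--Ziv type; see \cite{Si} for the zero-sum problem.

\begin{lem}\label{lem:pair}
Let $h_1,\dots,h_m\in\f_2^n$ with $m\ge2n+1$, and let $k\in\{n,n+1\}$. For every set $S$ of indices with $|S|\equiv k\pmod2$, there is a set $T$ with $|T|=k$ and $\sum_{i\in T}h_i=\sum_{i\in S}h_i$.
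\end{lem}

\begin{proof}
Let $E$ be the span of all $h_i+h_j$. Choose as many disjoint pairs of indices as possible whose sums are linearly independent, and let $W$ be the span of these sums.

Suppose $W\ne E$. Then at least three indices are unused, and by maximality their vectors lie in one coset of $W$. Some chosen pair $\{a,b\}$ has $h_a$ outside this coset. Let $W'$ be spanned by the sums of the other chosen pairs. Since $[W:W']=2$, two unused indices $c,d$ satisfy $h_c+h_d\in W'$. Replacing $\{a,b\}$ by $\{a,c\}$ and $\{b,d\}$ enlarges the span, a contradiction.

Thus there are $n$ disjoint pairs whose sums span $E$, and at least one index is left over. Let $T$ consist of one index from each pair, together with a fixed leftover index if $k=n+1$. The resulting sums fill a coset of $E$. This coset contains the sum over every set whose size has the parity of $k$.
\end{proof}

\begin{lem}\label{lem:move}
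Let $\ell$ be a primitive sublattice of rank $n$ of $(I_m)_v$, where $m\ge2n+1$ and $v\in I_m$ may be zero. Let $k\in\{n,n+1\}$ have the parity of $Q(v)$. Then $D_k\perp I_{m-k}$ primitively represents $\ell$.
\end{lem}

\begin{proof}
Put $\ell'=\q\ell\cap I_m$, so that $\ell$ is the kernel of $h_{\ell'}(v)$. Lemma~\ref{lem:pair} gives a set $T$ of size $k$ with $h_{\ell'}(e_T)=h_{\ell'}(v)$. Then $\ell=\ell'\cap(I_m)_{e_T}$.
\end{proof}

\begin{thm}\label{thm:34}
The lattice $I_7$ is primitively $3$-universal, and $u^*(3)=7$. Moreover $u^*(4)=9$, and the primitively $4$-universal lattices of rank $9$ are exactly $I_5\perp D_4$ and $I_4\perp D_5$.
\end{thm}

\begin{proof}
Since $I_7$ is alone in its genus, the first assertion follows from Lemmas~\ref{lem:35} and \ref{lem:local}(1). By Lemma~\ref{lem:cand}, it remains to embed a quaternary lattice $\ell$ primitively in both candidates.

We have $\hh(2)\cong\hh_v$ for a primitive isotropic vector $v$. Hence, by \eqref{eq:2adic} and Lemma~\ref{lem:local}(2), $\ell$ is primitive in some $U_v$, where $U$ is in the genus of $I_9$ and $v$ is a nonzero singular class. If $U=E_8\perp I_1$, we may take $v\in E_8$, and then $U_v\cong D_8\perp I_1$. So in either case $\ell$ is primitive in some $(I_9)_v$ with $Q(v)$ even. By Lemma~\ref{lem:move}, $I_5\perp D_4$ primitively represents $\ell$.

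Suppose that $\ell$ is even. Put $\ell'=\q\ell\cap I_9$ and $e=e_1+\dots+e_9$. If $\ell'$ is even, then $\ell=\ell'\cap(I_9)_{v+e}$. If $\ell'$ is odd, then $\ell=\ell'\cap(I_9)_e$, because $[\ell':\ell]\le2$. Both $v+e$ and $e$ have odd norm, so Lemma~\ref{lem:move} embeds $\ell$ primitively in $I_4\perp D_5$.

Suppose that $\ell$ is odd. By Lemma~\ref{lem:local}(3), $\ell$ is primitive in $(I_8)_{e_T}$ with $|T|=4$ or $8$. Since $D_8$ is even, $|T|=4$. Finally, $I_4\perp D_4$ is primitive in $I_4\perp D_5$.
\end{proof}

\begin{thm}\label{thm:5}
The lattice $I_5\perp D_6\perp\ang2$ is primitively $5$-universal. Hence $u^*(5)=12$.
\end{thm}

\begin{proof}
Let $\ell$ have rank $5$. Assume first that $\ell$ has a norm not congruent to $0$, $4$ or $7$ modulo $8$. By Lemma~\ref{lem:local}(4), $\ell$ is primitive in $I_{11}$ or in $E_8\perp I_3$. In the second case the kernel of $h_\ell$ on $E_8/2E_8$ has dimension at least $3$. It therefore contains a nonzero singular class, and $\ell$ is primitive in $D_8\perp I_3$. In both cases Lemma~\ref{lem:move} embeds $\ell$ primitively in $I_5\perp D_6$.

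Now assume that all norms are $0$, $4$ or $7$ modulo $8$. Let $\xi$ be a minimal vector of $\ell^\#$. If $Q(\xi)<1/2$, then $Q-2\xi^2$ is positive definite and takes a value $6$, $2$ or $5$ modulo $8$. The first paragraph applies to this form, and we are done.

So let $\min\ell^\#\ge1/2$. Then $d\ell\le2^5\gamma_5^5=256$. If $\ell$ is odd, the condition on the norms gives $\ell_2\cong\ang7\perp N(4)$ with $N$ even. It follows that $d\ell=256$ and $dN\equiv7\pmod8$. But an even unimodular quaternary $\z_2$-lattice has determinant $1$ modulo $4$.

Hence $\ell=N(2)$ for an even lattice $N$ with $\min N^\#\ge1$ and $dN\le8$. Embed $N$ in $I_8$ by \cite{Ko}. Lemma~\ref{lem:unit} shows that $N$ has finite index in a copy of $I_5$, so $N=D_5$. The diagonal map $D_5\to I_5\perp D_6$ is then a primitive representation of $\ell$. The last assertion follows from Lemma~\ref{lem:35}.
\end{proof}

\section{The proof of primitive $6$-universality}

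Throughout this section $\ell$ has rank $6$ and $L=I_6\perp G$. We use Kneser's neighbor method \cite{Kn}, keeping track of primitivity by the following lemma.

\begin{lem}\label{lem:over}
Let $\ell$ be primitive in $Y$, and let $Y_1,\dots,Y_r$ contain $Y$ with index two. Suppose that $Y\subseteq Y'\subseteq\sum Y_i$ and $[Y'\cap\q\ell:\ell]<[Y':Y]$. Then $\ell$ is primitive in some $Y_i$.
\end{lem}

\begin{proof}
Otherwise every $Y_i$ lies in $Y+\q\ell$. Then $Y'=Y+(Y'\cap\q\ell)$, and the two indices are equal.
\end{proof}

\begin{lem}\label{lem:14}
One of $D_{12}^+\perp I_2$, $I_{14}$ and $E_8\perp I_6$ primitively represents $\ell$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:local}(4), applied to the genus of $I_{13}$, it is enough to find $\xi\in\ell^\#$ such that $Q(\xi)<1$ and $Q-\xi^2$ takes a value other than $0$, $1$, $4$ modulo $8$. Assume that $\xi=0$ fails. Let $\chi$ be the linear form $Q\bmod2$. If $\xi\not\equiv0,\chi\pmod2$, then $Q-\xi^2$ takes a value $3$ modulo $4$.

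If $\ell$ is even, then $d\ell\ge2^6>\gamma_6^6$, and a minimal vector of $\ell^\#$ works. If $\ell$ is odd, then $\ell_2\cong\ang1\perp N(4)$ with $N$ even. Thus $d\ell\ge4^5$, and vectors $\xi_1,\xi_2$ attaining the first two minima of $\ell^\#$ satisfy $Q(\xi_1)Q(\xi_2)^5\le1/48$. They are independent modulo $2$, so one of them works if $Q(\xi_2)<1$. Otherwise $Q(\xi_1)\le1/48$. In that case either $\xi_1$ works, or $\xi_1\equiv\chi$ and $Q-(2\xi_1)^2$ takes a value $5$ modulo $8$.
\end{proof}

We treat the three lattices in turn.

\subsection{Case 1: $\ell$ is primitive in $D_{12}^+\perp I_2$}

Here $\ell$ is primitive in $S\perp I_2$ for some primitive senary sublattice $S$ of $D_{12}^+$. The next lemma therefore either embeds $\ell$ primitively in $L$ or leads to one of the other two cases.

\begin{lem}\label{lem:D12}
One of $I_{12}$, $E_8\perp I_4$ and $G\perp I_2$ primitively represents $S$.
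\end{lem}

\begin{proof}
Put $U=D_{12}^+$ and $w=2e_1$, so that $B(w,x)\equiv Q(x)\pmod2$ on $U$. Since $(1,\dots,1)\in2U$, each singular class other than $0$ and $w$ contains a vector with four entries $\pm1$ and eight entries $0$. The support of this vector determines the class up to adding $w$. Let $\bar S$ be the image of $S$ in $U/2U$, and let $C=\bar S^\perp\cap w^\perp$.

Suppose that $C$ contains a singular class $v\notin\bar S$. If $v=w$, then $U_v=D_{12}$ has index two in $U'=I_{12}$. Otherwise $U_v=(D_4\perp D_8)+\z(a,b)$, where $a$ and $b$ have entries in $\frac12+\z$, and $U_v$ has index two in
\[
 U'=(D_4+\z a)\perp(D_8+\z b)\cong I_4\perp E_8.
\]
In both cases $S\subseteq U_v$ and $U'\subseteq(U_v)^\#=U+\z\frac v2$. A vector $x\in(U'\cap\q S)\setminus S$ would satisfy $2x\in S$ and $2x\equiv v\pmod{2U}$. Hence $S$ is primitive in $U'$.

Now suppose that all singular classes of $C$ lie in $\bar S$. They then form a subspace $R$ of the radical of $C$, and $\dim C/R\le2$ because $C/R$ is anisotropic. We have $\dim C\ge5$, and $\dim C=6$ if $w\in R$. So $R$ has at least seven nonzero classes modulo $w$. Their supports are distinct $4$-sets with even intersections, and they cannot be pairwise disjoint. Choose $v_1,v_2\in R$ whose supports meet in two points.

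The lattice $Y=U_{v_1}\cap U_{v_2}$ contains $S$ and has determinant $16$. The two supports divide the coordinates into blocks of sizes $6,2,2,2$. The integer vectors of $Y$ are those whose four block sums have equal parity, and they form a sublattice of index two. Hence $Y$ contains a vector $g$ with all entries $\pm\frac12$. It also contains the vector $g'$ obtained by changing one sign in each block. Write these in blocks as
\[
 g=g_0+\tfrac12(a_1+a_2+a_3),\qquad g'=g_0'+\tfrac12(b_1+b_2+b_3).
\]
The $a_i$ and $b_i$ are six orthogonal roots. Together with $D_6$, $g$ and $g'$ they generate $Y$.

Adjoin $\frac12(a_2+a_3)$ to $Y$. The unit vectors $\frac12(a_2\pm a_3)$ split off. Their complement is generated by $b_1,b_2,b_3$, $g'$ and
\[
 D_6+\z a_1+\z(g_0+\tfrac12a_1)\cong E_7.
\]
As $g_0'\in E_7^\#\setminus E_7$, the new lattice is $G\perp I_2$. The same holds for each of the six vectors $\frac12(a_i+a_j)$ and $\frac12(b_i+b_j)$, $i<j$. They generate a group of order $16$ modulo $Y$, so the sum of the six overlattices is $Y^\#$. Now apply Lemma~\ref{lem:over} to $S$ with $Y'=U$.
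\end{proof}

\subsection{Case 2: $\ell$ is primitive in $I_{14}$}

Lemma~\ref{lem:pair} gives a $6$-set $T$ with $h_\ell(e_T)=h_\ell(e_1+\dots+e_{14})$. Using the complement of $T$, we see that $\ell\subseteq D_8\perp I_6$. The two copies of $E_8$ containing $D_8$ have sum $D_8^\#\supseteq I_8$. By Lemma~\ref{lem:over} with $Y'=I_{14}$, the lattice $\ell$ is primitive in a copy of $E_8\perp I_6$.

\subsection{Case 3: $\ell$ is primitive in $E_8\perp I_6$}

We need a criterion in terms of coordinates.

\begin{lem}\label{lem:622}
Let $T_0,T_1,T_2$ be disjoint sets of indices of sizes $6,2,2$, and put
\[
 Y=\{x\in I_{16}:x_{T_0}\equiv x_{T_1}\equiv x_{T_2}\ (\mathrm{mod}\ 2)\}.
\]
If $\ell$ is primitive in $Y$ and $[I_{16}\cap\q\ell:\ell]\le2$, then $L$ primitively represents $\ell$.
\end{lem}

\begin{proof}
Let $g$ have entries $\pm\frac12$ on $T_0\cup T_1$ and $0$ elsewhere. Together with the lattice $D_8$ on these coordinates it generates a copy of $E_8$. Let $r$ be a root supported on $T_1$ and orthogonal to $g$. By \eqref{eq:G},
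\[
 Y+\z g=(E_8\perp I_8)_{r+e_{T_2}}\cong L.
\]
The same holds with $T_1$ and $T_2$ exchanged. The sum of all these overlattices contains $I_{16}$, and $[I_{16}:Y]=4$. So Lemma~\ref{lem:over} applies.
\end{proof}

\begin{lem}\label{lem:E8}
If $\ell$ is primitive in $E_8\perp I_6$, then $L$ primitively represents $\ell$.
\end{lem}

\begin{proof}
Regard $\ell$ as a sublattice of $E_8\perp I_8$ and write $h=h_\ell$, so that $h(e_7)=h(e_8)=0$. If $h(r)=h(e_i+e_j)$ for a root $r\in E_8$ and some $i\ne j$, we are done by \eqref{eq:G}. We may thus assume that
\begin{equation}\label{eq:sing}
 \text{every $y\in E_8/2E_8$ with $h(y)=h(e_i+e_j)$, $i\ne j$, is singular.}
\end{equation}
In particular, the kernel $K$ of $h$ on $E_8/2E_8$ is totally singular. Its dimension $k$ satisfies $2\le k\le4$, and $h(E_8)$ has index $2^{k-2}$ in $\Hom(\ell,\f_2)$.

Consider the values $h(e_i)$ in one coset of $h(E_8)$. By \eqref{eq:sing}, the preimages of their differences span, together with $K$, a totally singular space. This space has dimension at most $4$, so at most $2^{4-k}$ distinct values occur in the coset. Hence $h(e_1),\dots,h(e_8)$ take at most four values. After renumbering,
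\[
 h(e_5)=h(e_6),\qquad h(e_7)=h(e_8).
\]

Fix $0\ne v\in K$. Choose an orthonormal basis $e_9,\dots,e_{16}$ of $\q E_8$ in which $E_8=D_8^+$ and $(E_8)_v=D_8$, and put $F=\{9,\dots,16\}$. Then $\ell$ is primitive in $(I_{16})_{e_F}$, the map $h$ is defined on $I_{16}$, and $h(e_F)=0$. Put $\ell'=I_{16}\cap\q\ell$. If $\ell'\ne\ell$, fix $z\in\ell'\setminus\ell$; otherwise put $z=e_9$. In both cases $z_F$ is odd. By Lemma~\ref{lem:622}, it suffices to find disjoint $T_0,T_1,T_2$ of sizes $6,2,2$ such that the three values $h(e_{T_i})$ agree, while the three integers $z_{T_i}$ do not all have the same parity.

Each singular class in $v^\perp\setminus\{0,v\}$ contains a vector with entries $\pm1$ on a $4$-set $T\subset F$ and $0$ elsewhere. The pair $\{T,F\setminus T\}$ determines the class up to adding $v$.

Suppose $k\ge3$. Then two classes of $K$ give $4$-sets that meet in two points. They divide $F$ into four pairs $P$, and the four values $h(e_P)$ agree. Since $z_F$ is odd, we can choose two of the pairs as $T_1,T_2$ with $z_{T_1}\not\equiv z_{T_2}\pmod2$. Let $T_0$ be the union of a third pair and $\{5,6,7,8\}$.

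Suppose $k=2$. Then $h(e_1+e_2)=h(y)$ for some $y\in E_8/2E_8$. The coset $y+K$ is singular by \eqref{eq:sing}, so it lies in $v^\perp$, and we may take $y\ne0,v$. Let $T\subset F$ be a corresponding $4$-set. Put $T_1=\{5,6\}$ and $T_2=\{7,8\}$, and let $T_0$ be $T\cup\{1,2\}$ or $(F\setminus T)\cup\{1,2\}$. For either choice all $h(e_{T_i})$ vanish. The two choices give different parities of $z_{T_0}$, so one of them works.
\end{proof}

\begin{thm}\label{thm:6}
We have $u^*(6)=16$, and $I_6\perp G$ is the only primitively $6$-universal lattice of rank $16$ up to isometry.
\end{thm}

\begin{proof}
Lemma~\ref{lem:14} and Cases 1--3 show that $I_6\perp G$ is primitively $6$-universal. The rest is Lemma~\ref{lem:cand}(2).
\end{proof}

\section{The minimal rank for large $n$}

In this section $n$ is large, and all implied constants are absolute. Put $c(m)=\prod_{i=1}^m\pi^{-i/2}\Gamma(i/2)$. By Stirling's formula,
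\begin{equation}\label{eq:c}
 \log c(m)=\tfrac14m^2\log m+O(m^2),\qquad
 \frac{c(j)c(n-j)}{c(n)}\le n^{-jn/5}\quad(1\le j\le n/2).
\end{equation}
The invariant factors $d_1,\dots,d_m$ of a lattice $M$ of rank $m$ are defined by $M^\#/M\cong\bigoplus\z/d_i\z$ and $d_{i+1}\mid d_i$. The mass of a set of classes is the sum of $1/|O(M)|$ over the set.

\begin{lem}\label{lem:mass}
If $m\ge3$ or $dM=1$, the mass of the genus of $M$ is
\[
 e^{O(m+\log dM)}\,c(m)\prod_{i=1}^md_i^{(m+1-2i)/2}.
\]
The same estimate holds for the mass of all classes of rank $m$ with these invariant factors. In both cases the number of classes lies between the mass and $(2m)!$ times the mass.
\end{lem}

\begin{proof}
We may assume $m\ge3$. In the mass formula of \cite{CS1}, the archimedean factor is $2c(m)$ and the product of the cross terms is $\prod_{i<j}(d_i/d_j)^{1/2}$. The type factor at $2$ is $e^{O(m)}$. The primes dividing $2dM$ give $O(1+\log dM)$ nontrivial diagonal factors, each between two positive constants. The remaining Euler product is $e^{O(1)}$.

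A Jordan component of given rank and scale has boundedly many isometry types. So there are $e^{O(1+\log dM)}$ genera with given invariant factors. Finally, $|O(M)|\le(2m)!$ by Minkowski's bound.
\end{proof}

In particular, there are at most $c(m)(md)^{O(m)}$ classes of rank $m\ge3$ and determinant at most $d$.

\subsection{The lower bound}

Fix a prime $p$ with
\[
 \frac{n^{1/4}}{2\log n}\le p\le\frac{n^{1/4}}{\log n}.
\]
Condition (b) below slightly strengthens additive indecomposability, for which see \cite{Pl}.

\begin{defn}
A lattice $\ell$ of rank $n$ is \textbf{rigid} if
\begin{itemize}
\item[(a)] it contains $U(p)$ for some unimodular lattice $U$ of rank $n$, and
\item[(b)] $0$ and $B$ are the only integral symmetric bilinear forms $\beta$ on $\ell$ with $-\frac15Q(x)\le\beta(x,x)\le Q(x)$ for all $x$.
\end{itemize}
\end{defn}

We show that there are many rigid lattices, and that a given lattice contains few of them primitively. Regev and Stephens-Davidowitz \cite[Theorem~1.1]{RS} proved that an integral lattice of rank $m$ has fewer than $2\binom{m+2k-1}{2k-1}$ vectors of norm at most $k$. If $U$ and $U'$ are unimodular of rank $n$, then $\Hom(U,U')$ is an integral lattice of rank $n^2$ for the norm $\|X\|^2=\tr(X^*X)$. Hence, for every positive integer $k$,
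\begin{equation}\label{eq:RS}
 \#\{X\in\Hom(U,U'):\|X\|^2\le k\}\le n^{5k}.
\end{equation}

\begin{lem}\label{lem:good}
At least $c(n)e^{-O(n)}$ classes of unimodular lattices $U$ of rank $n$ have the following property. Let $X\ne0,p$ be a self-adjoint endomorphism of $U$ with eigenvalues in $[-p/5,p]$, and put $j(X)=\min\{\rank X,\rank(p-X)\}$. Then $X$ has rank at least $j(X)/(2\sqrt n)$ modulo $p$.
\end{lem}

\begin{proof}
The total mass of the unimodular classes is $c(n)e^{O(n)}$. We discard the decomposable ones, whose mass is at most $c(n)n^{-n/6}$ by \eqref{eq:c}. We also discard every $U$ having a primitive sublattice $S$ of rank $j$ with $\sqrt n\le j\le n/2$ and $dS\le2^j$. Such a $U$ contains $S\perp S^\perp$ with index $dS=dS^\perp$. A lattice of rank $n$ has $d^{O(n)}$ overlattices of index $d$, so the number of these $U$ is at most
\[
 \sum_{\sqrt n\le j\le n/2}c(j)c(n-j)e^{O(jn)}\le c(n)n^{-n}.
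\]
At least $c(n)e^{-O(n)}$ classes remain. Let $U$ be one of them.

Let $X$ be as in the statement, with rank $\rho$ modulo $p$. Let $s$ be the rank of the primitive sublattice $U\cap\im X(p-X)$, where images are taken over $\rr$. On this sublattice $X$ and $p-X$ are injective and have rank at most $\rho$ modulo $p$. The eigenvalues of $X(p-X)$ have absolute value at most $p^2/4$. Taking determinants gives $p^{2(s-\rho)}\le(p^2/4)^s$, that is,
\[
 2^s\le p^\rho.
\]
If $\rho=0$, then $s=0$ and $X/p$ is an integral orthogonal projection, which decomposes $U$. So $\rho\ge1$.

Let $X'\in\{X,p-X\}$ have rank $j=j(X)$, and put $S=U\cap\im X'$. Since $U$ projects onto $S^\#$, we have $[X'U:X'S]=dS$. Also $j-\rho$ of the nonzero elementary divisors of $X'$ are multiples of $p$. Therefore
\[
 p^{j-\rho}\,dS\le[S:X'S]\le(6/5)^sp^j,
\]
and $dS\le p^{2\rho}$. Suppose that $\rho<j/(2\sqrt n)$. Then $j>2\sqrt n$ and $j\le(n+s)/2\le2n/3$. So both $S$ and $S^\perp$ have rank at least $j/2>\sqrt n$, while $dS\le p^{j/\sqrt n}\le2^{j/2}$. Thus $U$ was discarded, a contradiction.
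\end{proof}

\begin{lem}\label{lem:many}
There are at least $c(n)p^{n^2/8}e^{-O(n\log n)}$ classes of rigid lattices.
\end{lem}

\begin{proof}
Let $U$ be as in Lemma~\ref{lem:good}, and put $w=\lfloor n/4\rfloor$. A possibly degenerate quadratic space of dimension $z\le w$ over $\f_p$ has at least
\begin{equation}\label{eq:emb}
 2^{-z}p^{zn-z(z+1)/2}
\end{equation}
injective isometric maps into $U/pU$. Indeed, once $i$ basis vectors are placed, the next must satisfy $i$ independent linear equations and one quadratic equation. The latter has rank at least $n-2i\ge n/2$ on the solutions of the former. This leaves at least $\frac12p^{n-i-1}$ choices outside the span of the earlier vectors.

For a totally isotropic subspace $W\subset U/pU$ of dimension $w$, let
\[
 \ell(U,W)=\{x\in p^{-1}U:px+pU\in W\},
\]
equipped with the form $pB$. This is an integral lattice containing $U(p)$ with index $p^w$. If it violates (b), write the offending form as $B(Xx,y)$. Then $X$ is an endomorphism as in Lemma~\ref{lem:good}, and $XW=0$.

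Choose $W$ uniformly at random. Given $X$ with $j(X)=j$, take a subspace $Z$ of dimension $z=\lceil j/(2\sqrt n)\rceil$ in the image of $X$ modulo $p$. If $XW=0$, then $Z\subseteq W^\perp$. By Witt's theorem, we may compute the probability of this event by fixing $W$ and embedding $Z$ at random. There are $p^{z(n-w)}$ linear maps $Z\to W^\perp$, so by \eqref{eq:emb} the probability is at most $p^{-zn/5}\le p^{-j\sqrt n/10}$.

One of $\|X\|^2$ and $\|p-X\|^2$ is at most $2p^2j$. By \eqref{eq:RS}, the probability that (b) fails is at most
\[
 \sum_{j\ge1}2n^{10p^2j}p^{-j\sqrt n/10}<\frac12 .
\]
By \eqref{eq:emb}, at least $2^{-w-1}p^{wn-w(w+1)/2-w^2}$ subspaces $W$ therefore give rigid lattices.

It remains to bound the number of pairs $(U,W)$ that give one class $\ell$. A copy $N$ of $U(p)$ in $\ell$ satisfies $N=pN^\#\supseteq p\ell^\#$. So it is determined by a totally isotropic $w$-dimensional subspace of the nondegenerate $2w$-dimensional space $\ell/p\ell^\#$. There are at most $\prod_{i=0}^{w-1}(p^i+1)\le2^wp^{w(w-1)/2}$ such subspaces, and each accounts for at most $(2n)!$ pairs. We obtain at least $c(n)p^{wn-2w^2}e^{-O(n\log n)}$ classes.
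\end{proof}

The reweighting in the next proof plays the same role as the passage to a spread subfamily in proofs of the sunflower lemma \cite{ALWZ}.

\begin{lem}\label{lem:few}
A lattice $L$ has at most $e^{2n^2}\rank L$ primitive rigid sublattices.
\end{lem}

\begin{proof}
For each such sublattice $\ell$, fix a unimodular $U$ and a map $\sigma:U\to\ell$ that multiplies the form by $p$. Its adjoint $\sigma^*:\rr L\to\rr U$ maps $L$ into $U$. The operator $P=\sigma\sigma^*$ is $p$ times the orthogonal projection onto $V=\rr\ell$. It satisfies $PL\subseteq\ell$ and $\|P\|^2=p^2n$. By primitivity $P$ determines $\ell$, so there are finitely many $\ell$.

A maximal family of pairwise orthogonal $\ell$ has at most $\rank L$ members. Hence it is enough to show, for a fixed $\ell_0$, that the set $\mathcal X$ of those $\ell$ not orthogonal to $\ell_0$ has at most $e^{2n^2}$ elements. Suppose not.

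\emph{Step 1: a symmetric subfamily.} Put $\lambda=n/p^2$, and let $C\in\operatorname{End}(\rr L)$ maximize
\[
 Z(C)=\sum_{\ell\in\mathcal X}e^{-\lambda\|P-C\|^2}.
\]
Give $\ell$ the probability $e^{-\lambda\|P-C\|^2}/Z(C)$. This is at most $e^{-n^2}$, since $Z(C)\ge Z(0)\ge e^{n^2}$. For independent samples $P,P'$ and any $T\in\operatorname{End}(\rr L)$, the inequalities $Z(C\pm T)\le Z(C)$ give
\[
 \mathbb E\,e^{2\lambda\tr((P-P')T)}\le e^{2\lambda\|T\|^2}.
\]
Fix two of our maps $\sigma_1,\sigma_2$ and $X\in\Hom(U_2,U_1)$, and take $T=\sigma_1X\sigma_2^*/(2p^2)$. Then $\|T\|^2=\|X\|^2/(4p^2)$, and Markov's inequality gives
\[
 \Pr\bigl[\sigma_1^*(P-P')\sigma_2=X\bigr]\le e^{-\lambda\|X\|^2/(2p^2)}\le e^{-\frac12\|X\|^2\log^4n}.
\]
Summing over $X\ne0$ by \eqref{eq:RS}, we find that $\sigma_1^*(P-P')\sigma_2\ne0$ has probability less than $n^{-9}$.

Now draw $r=n^2$ independent samples $\ell_1,\dots,\ell_r$. With positive probability they are distinct and, for all $1\le j,j'\le r$,
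\begin{equation}\label{eq:sun}
 B(P_jx,y)=B(P_{j'}x,y)\qquad\text{for }x,y\in\sum_{1\le i\le r,\ i\ne j,j'}V_i.
\end{equation}
Fix such a family. If the $V_i$ were pairwise orthogonal, then
\[
 p^2n\ge\sum_{i=1}^r\tr(P_0P_i)=\sum_{i=1}^r\|\sigma_0^*\sigma_i\|^2\ge r,
\]
which is false. By \eqref{eq:sun}, $\tr(P_iP_j)$ is the same for all distinct $i,j\ge1$. So no two of $V_1,\dots,V_r$ are orthogonal.

\emph{Step 2: an integral form on one member.} The endomorphism $X=\sigma_1^*P_j\sigma_1$ of $U_1$ does not depend on $j\ge2$. It is self-adjoint, its eigenvalues lie in $[0,p^2]$, and $\im X=\sigma_1^*V_j$. With $\Lambda=U_1\cap\im X$ we have
\[
 X\Lambda\subseteq\sigma_1^*\ell_j\subseteq\Lambda\quad(j\ge2),\qquad[\Lambda:X\Lambda]\le p^{2n}<2^{r-2}.
\]
Hence one of these groups $\sigma_1^*\ell_j$ is contained in the sum of the others. We may assume that it is $\sigma_1^*\ell_2$.

So for each $y\in V_2$ there is $y^*\in\sum_{j\ge3}V_j$ with $y-y^*\perp V_1$, and we can take $y^*\in L$ when $y\in\ell_2$. By \eqref{eq:sun}, a vector of $\sum_{j\ge3}V_j$ that is orthogonal to $V_1$ is also orthogonal to $V_2$. Therefore
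\[
 \beta(y,y')=B(y^*,y')
\]
is a well-defined bilinear form on $V_2$, and it is integral on $\ell_2$.

\emph{Step 3: the contradiction.} Write $y=P_2x+z$ with $x\in V_1$ and $z\in V_2\cap V_1^\perp$, and write $y'=P_2x'+z'$ in the same way. By \eqref{eq:sun} we may take $y^*=P_3x$, and $z'$ is orthogonal to every $V_j$ with $j\ge3$. Thus $\beta(y,y')=B(P_3x,P_2x')$. Again by \eqref{eq:sun}, $B(P_jx,P_kx')$ has the same value for all distinct $j,k\ge2$. In particular $\beta$ is symmetric.

The $r-1$ vectors $P_jx$, $j\ge2$, have a common norm $a=Q(y)-Q(z)$ and a common inner product $\beta(y,y)$. Hence
\[
 -\frac a{r-2}\le\beta(y,y)\le a\le Q(y).
\]
By rigidity, $\beta=0$ or $\beta=B$. If $\beta=0$, then $V_2\perp P_3V_1$. Since also $V_2\perp V_3\cap V_1^\perp$ by \eqref{eq:sun}, we get $V_2\perp V_3$, contrary to Step 1. If $\beta=B$, then $z=0$ and $P_2x=P_3x$ for every $y$. So $V_2=V_3$, and $\ell_2=\ell_3$ by primitivity. This is again a contradiction.
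\end{proof}

\begin{thm}\label{thm:lower}
We have $\log u^*(n)\ge\frac9{32}n^2\log n-O(n^2\log\log n)$.
\end{thm}

\begin{proof}
A primitively $n$-universal lattice contains every rigid lattice primitively. By Lemmas~\ref{lem:many} and \ref{lem:few}, the logarithm of its rank is at least $\log c(n)+\frac18n^2\log p-O(n^2)$. Now use \eqref{eq:c} and the choice of $p$.
\end{proof}

\subsection{The upper bound}

Call a lattice $\ell$ \emph{minimal} if its form cannot be written as $Q_1+Q_2$ with $Q_1$ positive definite, $Q_2$ nonzero and positive semidefinite, and both integral. Let $\ell$ be minimal of rank $n$. Then every nonzero homomorphism from $\ell$ to a lattice has operator norm at least $1$. This has two consequences. First, $\min\ell^\#\ge1$, so $d\ell\le n^n$. Second, a lattice of rank $N$ admits at most $3^{nN}$ representations of $\ell$, because these are points of the operator norm unit ball at mutual distance at least $1$.

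Recall that $\omega=0.2784\ldots$ is defined by $\omega e^{\omega+1}=1$.

\begin{lem}\label{lem:prop}
For every minimal lattice $\ell$ of rank $n$, there are a rank $N\le2n$ and invariant factors with product at most $n^n$ such that $\ell$ is primitively represented by a proportion at least
\[
 \exp\bigl(-(\tfrac14+\tfrac\omega2)n^2\log n-O(n^2)\bigr)
\]
of the classes with this rank and these invariant factors.
\end{lem}

\begin{proof}
Let $d_1,\dots,d_n$ be the invariant factors of $\ell$. Let $A=\ell^\#/\ell$, with its $\q/\z$-valued bilinear form $b$. Call $k$ admissible if $A$ has an orthogonal summand isomorphic to the group $H=\bigoplus_{i\le k}\z/d_i\z$. Each $\ell_q$ is an orthogonal sum of unary lattices and, for the prime $q=2$, binary modular lattices. Hence one of any two consecutive integers in $[0,n]$ is admissible. Fix an admissible $k$.

\emph{Step 1: gluing maps.} We claim that $\phi^*b$ is nondegenerate for a proportion at least $(d\ell)^{-2}$ of all $\phi\in\Hom(H,A)$. The conditions at different primes $q$ are independent. Let $x_i$ be the standard generators of $H$, and suppose that $q$ divides exactly $k_q$ of $d_1,\dots,d_k$. The condition at $q$ is
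\[
 \det\bigl(d_i\,b(\phi x_i,\phi x_j)\bigr)_{i,j\le k_q}\not\equiv0\pmod q,
\]
where the entries of row $i$ are read in $\z/d_i\z$. The left side is a polynomial of degree at most $2k_q$ in the coordinates of $\phi$. It is nonzero somewhere, as $k$ is admissible.

A nonzero polynomial function of degree at most $d$ over $\f_q$ is nonzero at a proportion at least $2^{-d}$ of all points. This follows by induction on the number of variables, since $1-a/q\ge2^{-a}$ for integers $0\le a<q$. As $\prod_q4^{k_q}\le(d\ell)^2$, the claim follows.

There are $\prod_{i\le k}\bigl(d_i^i\prod_{j>i}d_j\bigr)$ maps $\phi$, and $\prod_{i\le k}d_i^i$ symmetric bilinear forms on $H$. So some nondegenerate form $b_0$ equals $\phi^*b$ for at least
\begin{equation}\label{eq:glue}
 (d\ell)^{-2}\prod_{i\le k}\prod_{j>i}d_j
\end{equation}
maps $\phi$. All of these are injective.

\emph{Step 2: counting overlattices.} The form $-b_0$ comes from a finite quadratic form \cite{Wa}. By \cite[Corollary~1.10.2]{Ni}, a nondegenerate finite quadratic form on a group with $k$ generators is the discriminant form of a positive definite even lattice of any rank $m>k$ congruent to its signature modulo $8$. We thus get a genus of lattices $K$ of rank $m$, with $k+3\le m\le k+10$, such that $K^\#/K\cong(H,-b_0)$. Fix such an isometry for each class. For each $K$ and $\phi$, put
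\[
 M=\{x+y\in\ell^\#\perp K^\#:x+\ell=\phi(y+K)\}.
\]
This is an integral lattice of rank $N=n+m$ in which $\ell$ is primitive with complement $K$. Its discriminant group is $\phi(H)^\perp$, so its invariant factors are $d_{k+1},\dots,d_n,1,\dots,1$.

A representation of $\ell$ in $M$ determines $K$, and determines $\phi$ up to $O(K)$. So each class $M$ arises from at most $3^{nN}(2m)!=e^{O(n^2)}$ pairs $(K,\phi)$. Use Lemma~\ref{lem:mass} for the number of $K$ and for the number of all classes with the invariant factors of $M$. With \eqref{eq:glue}, the proportion in question is at least $e^{-F-O(n^2)}$, where
\begin{align*}
 F={}&\frac{(n+k)^2-k^2}4\log n+\frac12\sum_{j>k}\bigl(n+k-2(j-k)\bigr)\log d_j\\
 &-\frac12\sum_{j\le k}(k-2j)\log d_j-\sum_{j=1}^n\min(j,k)\log d_j.
\end{align*}
Put $a_j=\log d_j/(n\log n)$, so that $a_j\ge0$ and $\sum a_j\le1$. Collecting terms gives $F=\bigl(\frac14+\frac12g(k/n)\bigr)n^2\log n$, where
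\[
 g(t)=t+\sum_{j=1}^na_j\,\psi(j/n,t),\qquad
 \psi(x,t)=-t+\mathbf 1_{t<x}\,(1-2x+2t).
\]

\emph{Step 3: the choice of $k$.} Put $\tau=(1+\omega)/2$. Let $\nu$ be the sum of the unit mass at $0$ and the measure $2e^{2t}\,dt$ on $[0,\tau]$. Direct integration gives
\[
 \int d\nu=\frac1\omega,\qquad\int t\,d\nu=1,\qquad\int_{t<x}(1-2x+2t)\,d\nu=1\quad(0<x\le\tau).
\]
The last integral is less than $1$ for $x>\tau$. Hence $\int\psi(x,t)\,d\nu\le0$ for all $x>0$, and $\int g\,d\nu\le1$. So $g(t)\le\omega$ for some $t\in[0,\tau]$.

The function $g$ is piecewise linear, with slopes at most $2$ and only downward jumps. An admissible $k$ with $tn\le k\le tn+2$ therefore satisfies $g(k/n)\le\omega+4/n$. As $\tau<0.64$, we also have $N\le2n$.
\end{proof}

\begin{thm}\label{thm:upper}
We have $\log u^*(n)\le\bigl(\frac14+\frac\omega2\bigr)n^2\log n+O(n^2)$.
\end{thm}

\begin{proof}
Let $\delta$ be the lower bound in Lemma~\ref{lem:prop}. There are $e^{O(n\log n)}$ choices of rank and invariant factors in that lemma. For each choice that occurs, select $\lceil n^3/\delta\rceil$ classes independently and uniformly. Let $M$ be the orthogonal sum of all the selected lattices.

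A given minimal lattice fails to be primitively represented by $M$ with probability at most $e^{-n^3}$. By Lemma~\ref{lem:mass}, there are only $e^{O(n^2\log n)}$ classes of minimal lattices of rank $n$. So for some selection $M$ primitively represents all of them.

By descent on the trace of the Gram matrix, every form of rank $n$ is $Q_1+Q_2$, with $Q_1$ minimal and $Q_2$ integral and positive semidefinite. Let $M'$ be $n$-universal of rank $u(n)$. Then $Q_2$ is the pullback of the norm of $M'$ under a homomorphism, so $M\perp M'$ is primitively $n$-universal. By \eqref{eq:u}, its rank satisfies the stated bound.
\end{proof}

\end{document}
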